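\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Rbar}{\overline{\mathcal{R}}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{An ELSV formula for counting curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Do, Koyama and Mathews counted configurations of disjoint arcs with prescribed endpoints on a compact surface. They showed that the counts are governed by quasi-polynomials, and identified the coefficients of top degree with intersection numbers of $\psi$-classes.

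We determine these quasi-polynomials completely. For every genus, number of boundary components and choice of parities, each coefficient is an intersection number of $\psi$-classes against an explicit class, built from Hodge classes of double covers.

The formula also holds for counts refined by the number of complementary regions. It shows exactly which refined quasi-polynomials vanish, and gives the degree and leading terms of all the others. For one boundary component we also find a closed generating function covering all genera.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary and motivation}

Let $S = S_{g,n}$ be a compact connected oriented surface of genus $g$ with $n \geq 1$ boundary components, and mark $b_i \geq 0$ points on the $i$'th component. An \emph{arc diagram} is a family of disjoint properly embedded arcs whose endpoints are exactly the marked points. Do, Koyama and Mathews \cite{DKM} studied the number $G_{g,n}(\bb)$ of arc diagrams up to homeomorphisms fixing $\partial S$ pointwise, and the number $N_{g,n}(\bb)$ of those with no boundary-parallel arc.

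Write $b_i = 2m_i + \eps_i$ with $\eps_i \in \{0,1\}$, and $\bar{b}_i = \max(b_i,1)$. The main results of \cite{DKM} say that, for $2g-2+n>0$,
\[
G_{g,n}(\bb) = \prod_{i=1}^n \binom{2m_i}{m_i} \; P_{g,n}(\bb)
\quad \text{and} \quad
N_{g,n}(\bb) = \prod_{i=1}^n \bar{b}_i \; \widehat{N}_{g,n}(\bb),
\]
where $P_{g,n}$ and $\widehat{N}_{g,n}$ are quasi-polynomials, and that the top-degree coefficients of $\widehat{N}_{g,n}$ are intersection numbers of $\psi$-classes on the moduli space of curves $\Mbar_{g,n}$. Do, He and Mathews \cite{DHM} later proved analogous results for diagrams of polygons, again identifying the coefficients of top degree. The lower coefficients of $P_{g,n}$ and $\widehat{N}_{g,n}$ can be computed recursively, but we know of no earlier formula for them.

Here we supply one. In outline, we prove the following.
\begin{itemize}
\item Every coefficient of $P_{g,n}$ is an explicit tautological intersection number on $\Mbar_{g,n}$.
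\item The same classes give all of $\widehat{N}_{g,n}$, and all of the counts refined by regions.
\item Each refined quasi-polynomial either vanishes or attains the degree bound of \cite{DKM}, and explicit inequalities decide which.
\item When $n=1$, the counts in all genera have an elementary generating function.
\end{itemize}

The closest earlier results concern \emph{filling} diagrams, whose complementary regions are all discs. These are dual to ribbon graphs. Andersen, Chekhov, Norbury and Penner \cite{ACNP} expressed their counts through the ancestor invariants of a cohomological field theory. When all $b_i$ are even, Borot and Garcia-Failde \cite{BGF} deduced a formula in terms of triple Hodge integrals from the Hodge--GUE correspondence of Dubrovin, Liu, Yang and Zhang \cite{DLYZ}. Our class $\Omega$ below is modelled on theirs; passing to double covers is what allows arbitrary parities.

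Our treatment of the remaining diagrams adapts the sum over dual graphs used by Do and Norbury \cite{DN} to count lattice points in $\Mbar_{g,n}$, which rests on Kontsevich's stable ribbon graphs \cite{Kon}. Faces of arbitrary topology also appear in Borot's stuffed maps \cite{Bor}.

Throughout, $\ell = \eps_1 + \cdots + \eps_n$ is the number of odd $b_i$. All the counts vanish when $\ell$ is odd, so in our theorems we take $\ell$ even. Theorem and section numbers in \cite{DKM} refer to the arXiv version.

\subsection{A formula for the curve counts}

Let $\Rbar_{g,\eps}$ be Chiodo's moduli space \cite{Chi} of stable $n$-pointed curves with a square root $L$ of $\mathcal{O}(-\sum \eps_i p_i)$. Such a root determines a double cover branched at the points with $\eps_i = 1$. Let $\pi$ be the universal curve, and $p \colon \Rbar_{g,\eps} \to \Mbar_{g,n}$ the forgetful map, which has degree $2^{2g-1}$. With the usual $\lambda$-classes and Arbarello--Cornalba $\kappa$-classes, put
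\begin{equation}
\label{eqn:Omega}
\Omega_{g,\eps} = 2^{1-g} \; p_* \left( c(-R\pi_* L)^2 \right) \; \Bigg( \sum_{j=0}^g \frac{\lambda_j}{2^j} \Bigg) \exp \Bigg( - \sum_{j \geq 1} \frac{\kappa_j}{j} \Bigg) \in H^*(\Mbar_{g,n}; \mathbb{Q}).
\end{equation}
We set $\Omega_{g,\eps} = 0$ if $\sum \eps_i$ is odd.

For each $K \subseteq \{1, \ldots, n\}$ we form a class $\Theta^K_{g,\eps}$ by gluing copies of $\Omega$ along boundary strata. It is a finite sum, with one term for each way of arranging the complementary regions that are not discs; see definition \ref{defn:Theta}. Finally, set
\[
\gamma(2m) = m \binom{2m}{m}, \qquad \gamma(2m+1) = (2m+1) \binom{2m}{m}.
\]

\begin{thm}
\label{thm:G}
For $2g-2+n>0$ and all $b_1, \ldots, b_n \geq 0$,
\begin{equation}
\label{eqn:G}
G_{g,n}(\bb) = \sum_{K \subseteq \{1, \ldots, n\}} \; \prod_{i \in K} \binom{2m_i}{m_i} \int_{\Mbar_{g,n}} \Theta^K_{g,\eps} \prod_{i \notin K} \frac{\gamma(b_i)}{1 - \frac{1}{2} b_i \psi_i}.
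\end{equation}
Equivalently, for any $d_1, \ldots, d_n \geq 0$, the coefficient of $b_1^{d_1} \cdots b_n^{d_n}$ in the polynomial representing $P_{g,n}$ on the parity class $\eps$ is
\[
2^{\ell - d_1 - \cdots - d_n} \int_{\Mbar_{g,n}} \Theta^K_{g,\eps} \prod_{i \notin K} \psi_i^{d_i - 1},
\qquad \text{where } K = \{ i : d_i = 0 \}.
\]
\end{thm}

Equation \eqref{eqn:G} has the same shape as the ELSV formula for Hurwitz numbers \cite{ELSV}, which accounts for our title.

\subsection{A formula for the non-boundary-parallel counts}

To exclude boundary-parallel arcs, we only need to change the factors involving $\psi$-classes. For an integer $b \geq 0$, define the power series
\[
f_b(u) = \frac{1}{1 - \frac{1}{2} b u} \prod_{\substack{0 < c < b \\ c \equiv b \bmod 2}} \frac{1 + \frac{1}{2} c u}{1 - \frac{1}{2} c u}.
\]

\begin{thm}
\label{thm:N}
For $2g-2+n>0$ and all $b_1, \ldots, b_n \geq 0$,
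\[
\widehat{N}_{g,n}(\bb) = \int_{\Mbar_{g,n}} \Theta^K_{g,\eps} \prod_{i=1}^n f_{b_i}(\psi_i),
\qquad \text{where } K = \{ i : b_i = 0 \}.
\]
\end{thm}

On each parity class, the coefficient of $u^d$ in $f_b$ is a polynomial in $b^2$ with leading term $b^{2d}/(4^d d!)$ (lemma \ref{lem:f}). The degree zero part of $\Theta^\emptyset_{g,\eps}$ is $2^g$. Keeping only these terms recovers the top-degree formula \cite[thm. 1.7]{DKM}.

Note that the class depends on which $b_i$ vanish. This dependence cannot be removed: in section \ref{sec:small} we show that the polynomial giving $\widehat{N}_{0,5}$ at positive even arguments is wrong at $(2,0,0,0,0)$. So the quasi-polynomiality statement \cite[thm. 1.5]{DKM} must be read with zero as a third ``parity'', as is done for the refined counts in \cite{DKM} and in \cite{DHM}.

\subsection{Degrees of the refined counts}

Following \cite{DKM}, to a diagram with $r$ complementary regions we attach the parameter $t = r - \chi(S) - \frac{1}{2} \sum b_i$. Counting only diagrams with a given $t$ defines $G^t_{g,n}$, $P^t_{g,n}$, $N^t_{g,n}$ and $\widehat{N}^t_{g,n}$. Each $\Theta^K_{g,\eps}$ splits accordingly as $\sum_t \Theta^{K,t}_{g,\eps}$.

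\begin{thm}
\label{thm:refined}
Let $2g-2+n>0$. Theorems \ref{thm:G} and \ref{thm:N} hold for the refined counts, with $\Theta^{K,t}_{g,\eps}$ in place of $\Theta^K_{g,\eps}$. Moreover, fix the parities of the $b_i$.
\begin{enumerate}
\item[(i)] The polynomial $P^t_{g,n}$ is nonzero if and only if $0 \leq t \leq 2g+n-1-\frac{\ell}{2}$. Its degree is then exactly $3g-3+2n-t$.
\item[(ii)] Set $k \leq n-1$ of the even variables to zero and keep the others positive. The polynomial $\widehat{N}^t_{g,n}$ is nonzero if and only if
\begin{equation}
\label{eqn:range}
k \leq t \leq \min \left( 2g+n-1-\tfrac{\ell}{2}, \;\; 3g-3+n+k \right).
\end{equation}
Its degree in the $b_i^2$ is then exactly $3g-3+n-t+k$.
\end{enumerate}
\end{thm}

These degrees appear as upper bounds in \cite[secs. 9.10--9.12]{DKM}. Equality is proved there for $\widehat{N}^t_{g,n}$ when $t=k$, and for $P^t_{g,n}$ when at least $t$ of the $b_i$ are even. It is also observed there that some of the polynomials unexpectedly vanish when odd $b_i$ are present. The term $\ell/2$ accounts for all such vanishing. We give the leading coefficients in proposition \ref{prop:leading}.

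\subsection{Surfaces with one boundary component}

Closed formulae for $G_{g,1}$ are given in \cite{DKM} for $g \leq 1$. We treat all genera at once, building on the formula of Harer and Zagier \cite{HZ} for filling diagrams. Let $G_{g,1,r}$ count diagrams with $r$ complementary regions, and put $(-1)!! = 1$.

\begin{thm}
\label{thm:HZ}
As formal power series,
\[
1 + 2 \sum_{g,m \geq 0} \sum_{r \geq 1} \frac{G_{g,1,r}(2m)}{(2m-1)!!} \; \hbar^{2g} \alpha^r s^{m+1}
= \exp \left( \frac{\alpha}{\hbar^2 (1-\hbar^2)} \left[ \left( \frac{1+\hbar s}{1-\hbar s} \right)^{\hbar} - 1 \right] \right).
\]
\end{thm}

\subsection{Structure of paper}

Section \ref{sec:classes} expands $\Omega$ over stable graphs and defines $\Theta$. In section \ref{sec:decomposing} we reduce the counting of arbitrary diagrams to the counting of filling diagrams with marked regions, and in section \ref{sec:filling} we express the latter as integrals of $\Omega$. These steps are combined in section \ref{sec:formulae}, which ends with some small cases. Degrees are found in section \ref{sec:degrees}, and section \ref{sec:one} treats the case $n=1$.

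\section{The classes to be integrated}
\label{sec:classes}

\subsection{Expansion over stable graphs}

Let $B_j(x)$ denote the Bernoulli polynomials, and for $a \in \{0,1\}$ put
\[
\beta_a(u) = \sum_{j \geq 1} \frac{B_{j+1}(a/2)}{j(j+1)} \; u^j.
\]
Both series are odd. Since $B_{j+1}(\frac{1}{2}) = (2^{-j}-1) B_{j+1}(0)$, we have $\beta_1(u) = \beta_0(u/2) - \beta_0(u)$. Define
\[
\rho_0(u) = e^{\beta_0(u) - \beta_1(u)} = \exp \sum_{j \geq 1} r_j u^j = 1 + \frac{u}{8} + \cdots,
\qquad \rho_1(u) = \frac{1}{\rho_0(u)}.
\]
By Stirling's series,
\begin{equation}
\label{eqn:stirling}
\frac{\sqrt{s} \; \Gamma(s)}{\Gamma(s+\frac{1}{2})} \sim \rho_0(1/s) \quad \text{as } s \to +\infty.
\end{equation}

For a stable graph $\Delta$ of type $(g,n)$, write $g(v)$ and $n(v)$ for the genus and valence of a vertex, $h^1(\Delta)$ for the first Betti number, and $\iota_\Delta \colon \Mbar_\Delta = \prod_v \Mbar_{g(v),n(v)} \to \Mbar_{g,n}$ for the gluing map. The two $\psi$-classes at an edge are $\psi'$ and $\psi''$. Give the $i$'th leg weight $\eps_i$. A \emph{weighting} $w$ gives each edge a weight $0$ or $1$, so that the total weight at each vertex is even, loops counting twice.

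\begin{lem}
\label{lem:graph_sum}
Summing over stable graphs and their weightings,
\[
\Omega_{g,\eps} = \sum_{\Delta, w} \frac{2^{g-h^1(\Delta)}}{|\Aut \Delta|} \; \iota_{\Delta *} \Bigg[
\prod_v e^{-\sum_j (r_j + \frac{1}{j}) \kappa_j}
\prod_{i=1}^n \rho_{\eps_i}(\psi_i)
\prod_e \frac{1 - \rho_{w(e)}(\psi') \rho_{w(e)}(\psi'')}{\psi' + \psi''} \Bigg].
\]
\end{lem}

\begin{proof}
For odd power series $h_0 = \sum_j h_{0,j} u^j$ and $h_1$, define a class on $\Rbar_{g,\eps}$ by
\[
A(h_0,h_1) = - \sum_j h_{0,j} \kappa_j + \sum_{i=1}^n h_{\eps_i}(\psi_i) - \sum_{a=0}^1 \jmath_{a*} \frac{h_a(\psi') + h_a(\psi'')}{\psi' + \psi''}.
\]
Here $\jmath_a$ is the boundary map for nodes, with ordered branches, at which $L$ has monodromy $a$. Chiodo's formula \cite[thm. 1.1.1]{Chi}, for square roots of $\mathcal{O}(-\sum \eps_i p_i)$, reads $c(-R\pi_* L) = \exp A(\beta_0,\beta_1)$. Mumford's formula \cite{Mum}, pulled back along $p$, reads $\sum (-1)^j \lambda_j = \exp A(\beta_0,\beta_0)$.

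Multiply the degree $j$ part of Mumford's formula by $(-\frac{1}{2})^j$. As $A$ is linear, we obtain
\[
c(-R\pi_* L)^2 \sum_j \frac{\lambda_j}{2^j} = \exp A(h_0,h_1), \qquad h_a(u) = 2\beta_a(u) - \beta_0(u/2) = \log \rho_a(u).
\]
The push-forward $p_* \exp A(h_0,h_1)$ is computed in \cite[prop. 4, cor. 4]{JPPZ}. That computation uses the intersections of boundary strata and the degrees of $p$ over them, and is the same for any coefficients. The result is the sum over $(\Delta,w)$ with coefficient $2^{2g-1-h^1(\Delta)}/|\Aut \Delta|$, and with factors
\[
e^{-\sum_j h_{0,j} \kappa_j}, \qquad e^{h_{\eps_i}(\psi_i)}, \qquad \frac{1 - e^{h_{w(e)}(\psi') + h_{w(e)}(\psi'')}}{\psi'+\psi''}
\]
at vertices, legs and edges respectively. Now multiply by $2^{1-g} \exp(-\sum \kappa_j/j)$, using the fact that $\kappa_j$ pulls back to the sum of the classes $\kappa_j$ at the vertices.
\end{proof}

Let $\delta_{\mathrm{even}}$ and $\delta_{\mathrm{odd}}$ be the sums of the separating boundary divisors whose edge has weight $0$ and $1$ respectively. The two weightings of a loop cancel in degree one, so for even $\ell$
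\begin{equation}
\label{eqn:low}
\Omega_{g,\eps} = 2^g \left( 1 - \frac{9}{8} \kappa_1 + \frac{1}{8} \sum_{i=1}^n (-1)^{\eps_i} \psi_i - \frac{1}{8} \delta_{\mathrm{even}} + \frac{1}{8} \delta_{\mathrm{odd}} + \cdots \right).
\end{equation}

We will use the notation
\[
H_{g,n}(\bb) = \int_{\Mbar_{g,n}} \frac{\Omega_{g,\eps}}{\prod_i (1 - \frac{1}{2} b_i \psi_i)},
\qquad
\nu_{g,n}(\bb) = 2 - 2g - n + \frac{1}{2} \sum_{i=1}^n b_i.
\]

\begin{lem}
\label{lem:forget}
For $2g-2+n>0$, we have $H_{g,n+1}(\bb,0) = \nu_{g,n}(\bb) \, H_{g,n}(\bb)$.
\end{lem}

\begin{proof}
Let $\varphi$ forget the last point. As $\eps_{n+1} = 0$, this point plays no part in the definition of $L$, and $p_*(c(-R\pi_* L)^2)$ and the $\lambda_j$ are pulled back along $\varphi$. On the other hand $\kappa_j = \varphi^* \kappa_j + \psi_{n+1}^j$. Hence $\Omega_{g,(\eps,0)} = (1-\psi_{n+1}) \, \varphi^* \Omega_{g,\eps}$.

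Put $Q = \prod_{i \leq n} (1 - \frac{1}{2} b_i \psi_i)^{-1}$ on either space. The string and dilaton equations give $\varphi_* Q = \frac{1}{2} (\sum b_i) \, Q$ and $\varphi_*(\psi_{n+1} Q) = (2g-2+n) \, Q$. The result follows from the projection formula.
\end{proof}

\subsection{Region graphs}

\begin{defn}
Let $2g-2+n>0$. A \emph{region graph} $\Gamma$ of type $(g,n)$ is a connected graph with black and white vertices, every edge joining vertices of different colours; multiple edges are allowed. It has $n$ labelled legs and a genus $g(v) \geq 0$ at each vertex, with $g = h^1(\Gamma) + \sum_v g(v)$. Writing $n(v)$ for the number of edges and legs at $v$, we require that
\begin{enumerate}
\item[(i)] each black vertex carries at least one leg and satisfies $2g(v)-2+n(v) > 0$;
\item[(ii)] each white vertex satisfies $2g(v)-2+n(v) \geq 0$.
\end{enumerate}
\end{defn}

Automorphisms preserve colours and genera, and fix the legs. We write $I(v)$ for the set of legs at $v$, $e(v)$ for the number of edges at $v$, and $K(\Gamma)$ for the set of legs at white vertices. We also put
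\[
t(\Gamma) = \sum_{v \text{ white}} \big( 2g(v) + n(v) - 1 \big).
\]
A white vertex with $(g(v),n(v)) = (0,2)$ is called an \emph{annulus}, and one with $(g(v),n(v)) = (1,1)$ a \emph{handle}.

Erasing each annulus, and merging its two ends into one edge or one leg, turns $\Gamma$ into a stable graph. So there are finitely many region graphs of each type, and each has a gluing map $\iota_\Gamma$ to $\Mbar_{g,n}$.

We call $\Gamma$ \emph{admissible} for $\eps$ if $\eps_i = 0$ for all $i \in K(\Gamma)$, and $\sum_{i \in I(v)} \eps_i$ is even at each black vertex. At a black vertex, let $\Omega_v$ be the class \eqref{eqn:Omega} on $\Mbar_{g(v),n(v)}$, with parity $\eps_i$ at each leg $i \in I(v)$ and parity $0$ at each edge. At a white vertex other than an annulus, let $[\mathrm{pt}]_v$ be the top-degree class on $\Mbar_{g(v),n(v)}$ with integral $1$.

\begin{defn}
\label{defn:Theta}
Summing over admissible region graphs with $K(\Gamma) = K$ and $t(\Gamma) = t$, let
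\[
\Theta^{K,t}_{g,\eps} = \sum_\Gamma \frac{1}{|\Aut \Gamma|} \; \iota_{\Gamma *} \Bigg( \prod_{v \text{ \rm black}} \Omega_v \prod_{\substack{v \text{ \rm white,} \\ \text{\rm not an annulus}}} [\mathrm{pt}]_v \Bigg),
\qquad
\Theta^K_{g,\eps} = \sum_t \Theta^{K,t}_{g,\eps}.
\]
\end{defn}

In particular $\Theta^{\emptyset,0}_{g,\eps} = \Omega_{g,\eps}$, and $\Theta^K_{g,\eps} = 0$ if $\eps_i = 1$ for some $i \in K$.

\section{Reduction to filling diagrams}
\label{sec:decomposing}

\subsection{Circuits}

Given an arc diagram $C$, let $U$ be a closed regular neighbourhood of $\partial S \cup C$. We call the components of $\partial U \setminus \partial S$ \emph{circuits}, and identify the complementary regions with the components of the closure of $S \setminus U$.

The marked points cut $\partial S$ into segments, an unmarked boundary circle counting as one segment. Each circuit runs alongside a nonempty set of segments, and these sets partition the segments. The partition depends only on how $C$ matches up the marked points, so we may speak of the circuits of a matching.

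\begin{lem}
\label{lem:data}
Two arc diagrams are equivalent if and only if they have
\begin{enumerate}
\item[(a)] the same matching of the marked points;
\item[(b)] the same partition of the circuits according to the regions they bound; and
\item[(c)] the same genus for each region.
\end{enumerate}
Any choice of such data arises from a diagram on some compact oriented surface, possibly disconnected, with the given marked boundary.
\end{lem}

\begin{proof}
An equivalence fixes each marked point and each segment, so it preserves (a)--(c).

Conversely, $U$ is obtained from a collar of $\partial S$ by attaching a band for each arc, and orientability leaves no choice of twisting. If two diagrams have the same matching, there is therefore an orientation-preserving homeomorphism between their neighbourhoods, which fixes $\partial S$ and takes arcs to arcs. If (b) and (c) also agree, it extends over each region by the classification of surfaces.

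For the last statement, attach the bands, and glue to each block of circuits a connected oriented surface of the prescribed genus.
\end{proof}

Let $C_{g,n}(\bb)$ be the number of equivalence classes of filling diagrams. Cutting along an arc raises the Euler characteristic by one, so a filling diagram has $\nu_{g,n}(\bb)$ regions, and the same number of circuits. The same observation shows that for any diagram
\begin{equation}
\label{eqn:t}
t = \sum_{\text{regions } R} \big( 1 - \chi(R) \big).
\end{equation}

\subsection{Counting by region graph}

Suppose $2g-2+n>0$. Capping off the circuits of a component of $U$ with discs produces a filling diagram on a connected surface. We associate a graph to $C$ as follows.
\begin{itemize}
\item Each component of $U$ gives a black vertex. Its genus is that of the capped surface, and it has a leg for each component of $\partial S$ that it contains.
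\item Each region other than a disc gives a white vertex of the same genus.
\item Each circuit of such a region gives an edge between the corresponding vertices.
\end{itemize}
This graph is connected, and $g$ is the sum of its first Betti number and its vertex genera.

An unstable black vertex has genus zero and at most two edges and legs in total. If it had no edge, $S$ would be a disc or an annulus. So it has one leg and one edge. We delete each such vertex and move its leg to the adjacent white vertex. This happens, in particular, to every leg with $b_i = 0$.

The result is a region graph $\Gamma$, and by \eqref{eqn:t} the diagram has $t = t(\Gamma)$. Write $(\nu)_e = \nu(\nu-1) \cdots (\nu-e+1)$.

\begin{prop}
\label{prop:decomposition}
If $\Gamma$ is admissible and $b_i > 0$ for all $i \notin K(\Gamma)$, then the number of equivalence classes of diagrams with region graph $\Gamma$ is
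\[
\frac{1}{|\Aut \Gamma|} \prod_{i \in K(\Gamma)} \binom{2m_i}{m_i} \prod_{v \text{ \rm black}} (\nu_v)_{e(v)} \; C_{g(v),|I(v)|}(\bb_{I(v)}),
\qquad \nu_v = \nu_{g(v),|I(v)|}(\bb_{I(v)}).
\]
Otherwise there are no such diagrams.
\end{prop}

\begin{proof}
Each component of $U$ contains an even number of marked points, and legs with $b_i=0$ lie at white vertices. This gives the last statement.

Now count pairs consisting of an equivalence class and an isomorphism from $\Gamma$ to its region graph. Equivalences preserve every circuit and region, so each class with region graph $\Gamma$ occurs in exactly $|\Aut \Gamma|$ pairs. By lemma \ref{lem:data}, giving a pair is the same as giving
\begin{itemize}
\item for each black vertex $v$, a filling diagram of genus $g(v)$ with boundary data $\bb_{I(v)}$, and an injection from the edges at $v$ to its circuits; and
\item for each $i \in K(\Gamma)$, a diagram on a disc with $2m_i$ marked points, and one of its circuits.
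\end{itemize}
Indeed, $\Gamma$ then prescribes how the chosen circuits are grouped into regions and the genera of those regions, and all other circuits bound discs.

There are $(\nu_v)_{e(v)}$ injections for each filling diagram at $v$. On the disc, there are $\frac{1}{m_i+1} \binom{2m_i}{m_i}$ diagrams, each with $m_i+1$ circuits.
\end{proof}

\section{Counting filling diagrams}
\label{sec:filling}

\subsection{Two results on topological recursion}

Let $dx$ be a meromorphic differential on $\CP^1$ with simple zeroes $a_\tau$. Let $y$ be a meromorphic function which is holomorphic, with nonzero derivative, at each $a_\tau$. Let $z \mapsto \hat{z}$ be the local involution at $a_\tau$ preserving $x$. Starting from $\omega_{0,1} = y \, dx$ and $\omega_{0,2} = dz_1 dz_2/(z_1-z_2)^2$, the topological recursion defines
\begin{multline*}
\omega_{g,n}(z_1,z_J) = \sum_\tau \Res_{z=a_\tau} \frac{\frac{1}{2} \int_{\hat{z}}^z \omega_{0,2}(z_1,\cdot)}{\omega_{0,1}(z) - \omega_{0,1}(\hat{z})}
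\Bigg[ \omega_{g-1,n+1}(z,\hat{z},z_J) \\
+ \sum_{\substack{g_1+g_2=g \\ J_1 \sqcup J_2 = J}} \omega_{g_1,|J_1|+1}(z,z_{J_1}) \, \omega_{g_2,|J_2|+1}(\hat{z},z_{J_2}) \Bigg],
\end{multline*}
where $J = \{2, \ldots, n\}$ and terms containing $\omega_{0,1}$ are omitted from the last sum.

Collapsing each boundary component to a vertex turns a filling diagram into a cellular graph with labelled vertices and a distinguished half-edge at each vertex. So the $C_{g,n}(\bb)$ are the generalised Catalan numbers of \cite{DMSS}, for which the following is known.

\begin{thm}[\cite{Nor13, DMSS}]
\label{thm:TR}
Put $X = z/(1+z^2)$, $x = \log X$ and $y = 1+z^2$. For $2g-2+n>0$, the expansion of $\omega_{g,n}$ at $z_1 = \cdots = z_n = 0$ is
\[
\omega_{g,n} = \sum_{b_1, \ldots, b_n \geq 1} C_{g,n}(\bb) \prod_{i=1}^n X_i^{b_i-1} \, dX_i.
\]
\end{thm}

This is usually stated with the functions $z+1/z$ and $\pm z$, the sign depending on the convention for the kernel. The recursion sees only the involution $\hat{z} = 1/z$ and the form $\omega_{0,1} = -z \, d(z+1/z)$, and our choice leaves these unchanged. Its advantage is that $\partial_x = X \partial_X$ acts diagonally on the expansion.

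For the second result, return to general $x$ and $y$, and choose local coordinates with $x = x(a_\tau) - \zeta_\tau^2/2$. Let $\langle \cdot \rangle_\tau$ be the linear map on power series in $\zeta_\tau$ which sends $\zeta_\tau^{2k}$ to $(2k-1)!! \, u^k$ and odd powers to zero. Let $\xi^\sigma(z)$ be a primitive of $\omega_{0,2}(z,z')/d\zeta_\sigma(z')$ evaluated at $z' = a_\sigma$. Define series $R^\tau_\sigma(u)$ and constants $y_\tau, y_{\tau,j}$ by
\[
R^\tau_\sigma(u) = - \langle \zeta_\tau \, \xi^\sigma \rangle_\tau,
\qquad
\left\langle \frac{dy}{d\zeta_\tau} \right\rangle_\tau = y_\tau \exp \Bigg( - \sum_{j \geq 1} y_{\tau,j} u^j \Bigg).
\]
(The matrix $R$ is usually denoted $R^{-1}$.)

\begin{thm}[\cite{Eyn, DOSS}; see also {\cite[sec. 2]{GKL}}]
\label{thm:DOSS}
For $2g-2+n>0$, the form $\omega_{g,n}$ is a sum over stable graphs $\Delta$ of type $(g,n)$, and over assignments of a zero of $dx$ to each vertex. Each term is $1/|\Aut \Delta|$ times the integral over $\Mbar_\Delta$ of the product of the following factors:
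\begin{align*}
& y_\tau^{2-2g(v)-n(v)} \exp \sum_{j} y_{\tau,j} \kappa_j && \text{for a vertex $v$ labelled $\tau$;} \\
& \frac{\delta_{\tau \tau'} - \sum_\sigma R^\tau_\sigma(\psi') R^{\tau'}_\sigma(\psi'')}{\psi' + \psi''} && \text{for an edge with ends labelled $\tau, \tau'$;} \\
& \sum_\sigma \sum_{k \geq 0} R^\tau_\sigma(\psi_i) \, \psi_i^k \; d \big( \partial_x^k \xi^\sigma \big)(z_i) && \text{for leg $i$, at a vertex labelled $\tau$.}
\end{align*}
\end{thm}

\subsection{Filling diagrams as Hodge integrals}

We now evaluate these factors for the curve of theorem \ref{thm:TR}. Using the gamma function to recognise Chiodo's formula in such a computation is a method we take from \cite{LPSZ}.

\begin{prop}
\label{prop:filling}
For $2g-2+n>0$ and $b_1, \ldots, b_n \geq 1$,
\[
C_{g,n}(\bb) = \gamma(b_1) \cdots \gamma(b_n) \; H_{g,n}(\bb).
\]
\end{prop}

\begin{proof}
The zeroes of $dx$ are at $z = \tau$, where $\tau = \pm 1$. Put $z = \tau e^\theta$, so that $X = \tau/(2\cosh \theta)$. We may take $\zeta_\tau = \theta + O(\theta^3)$ with $\zeta_\tau^2 = 2 \log \cosh \theta$; then $\zeta_\tau \, d\zeta_\tau = \tanh \theta \, d\theta$.

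We have $d\xi^\sigma = \sigma \, dz/(z-\sigma)^2$, so we may take $\xi^\sigma = \phi_0 + \sigma \phi_1$, where
\[
\phi_0 = \frac{1+z^2}{2(1-z^2)} = \frac{1}{2\sqrt{1-4X^2}}, \qquad
\phi_1 = \frac{z}{1-z^2} = \frac{X}{\sqrt{1-4X^2}}.
\]
The expressions in $X$ hold near $z=0$, and the binomial series gives
\begin{equation}
\label{eqn:phi}
d \big( \partial_x^k \phi_a \big) = \sum_{b \geq 1, \; b \equiv a \bmod 2} b^k \, \gamma(b) \, X^{b-1} \, dX.
\end{equation}
Near $z = \tau$, on the other hand, $\phi_0 = -\frac{1}{2} \coth \theta$ and $\phi_1 = -\tau/(2 \sinh \theta)$.

The series $\langle F \rangle_\tau$ is the asymptotic expansion, as $u \to 0^+$, of $(2\pi u)^{-1/2} \int F e^{-\zeta_\tau^2/2u} \, d\zeta_\tau$. Putting $s = 1/(2u)$, the exponential becomes $(\cosh \theta)^{-2s}$. All the integrals we need are then of the form
\[
J(c) = \sqrt{\frac{s}{\pi}} \int_\R (\cosh \theta)^{-2s-2c} \, d\theta = \frac{\sqrt{s} \; \Gamma(s+c)}{\Gamma(s+c+\frac{1}{2})}.
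\]
By \eqref{eqn:stirling}, $J(0) \sim \rho_0(2u)$. The functional equation of the gamma function gives $J(\frac{1}{2}) = 1/J(0)$ and $J(-1) = J(0) (s-\frac{1}{2})/(s-1)$.

Now $-\zeta_\tau \phi_0 \, d\zeta_\tau = \frac{1}{2} d\theta$ and $-\zeta_\tau \phi_1 \, d\zeta_\tau = \frac{\tau}{2} \, d\theta / \cosh \theta$. Hence
\[
R^\tau_\sigma(u) = \frac{1}{2} \big( \rho_0(2u) + \sigma \tau \, \rho_1(2u) \big).
\]
Also $dy = 2e^{2\theta} d\theta$, and the even part of $e^{2\theta}$ is $2\cosh^2 \theta - 1$. Hence $\langle dy/d\zeta_\tau \rangle_\tau$ is the expansion of $4J(-1) - 2J(0)$, namely $2\rho_0(2u)/(1-2u)$. That is,
\[
y_\tau = 2, \qquad y_{\tau,j} = -2^j \left( r_j + \tfrac{1}{j} \right).
\]

Substitute into theorem \ref{thm:DOSS} and carry out the sums over $\sigma$. Since $\delta_{\tau\tau'} = \frac{1}{2}(1 + \tau\tau')$, the factor for an edge is
\[
\sum_{w=0}^1 (\tau \tau')^w \; \frac{1 - \rho_w(2\psi') \rho_w(2\psi'')}{2\psi' + 2\psi''}.
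\]
By \eqref{eqn:phi}, the coefficient of $X_i^{b_i-1} dX_i$ in the factor for leg $i$ is
\[
\tau^{\eps_i} \, \rho_{\eps_i}(2\psi_i) \, \frac{\gamma(b_i)}{1 - b_i \psi_i}.
\]
Expand the sums over $w$, and then sum over the label $\tau$ of each vertex. This gives a factor of $2$ per vertex if $w$ is a weighting, and zero otherwise. So the constant at $v$ is now $2^{3-2g(v)-n(v)}$.

The rest of the integrand is written in terms of the classes $2\psi$ and $2^j \kappa_j$. Replacing these by $\psi$ and $\kappa_j$ extracts a factor $2^{3g(v)-3+n(v)}$ at each vertex, and turns $1 - b_i \psi_i$ into $1 - \frac{1}{2} b_i \psi_i$. The total constant is $\prod_v 2^{g(v)} = 2^{g-h^1(\Delta)}$.

We have arrived at the graph sum of lemma \ref{lem:graph_sum}, integrated against $\prod_i \gamma(b_i)/(1-\frac{1}{2} b_i \psi_i)$. By theorem \ref{thm:TR}, this equals $C_{g,n}(\bb)$.
\end{proof}

\subsection{Marking regions}

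Marking a region of a filling diagram corresponds to adding a point with $b=0$. This remains true for discs and annuli, once enough regions are marked.

\begin{prop}
\label{prop:marked}
Let $n \geq 1$ and $e \geq 0$ satisfy $2g-2+n+e>0$, and let $b_1, \ldots, b_n \geq 1$. With $\nu = \nu_{g,n}(\bb)$,
\[
(\nu)_e \; C_{g,n}(\bb) = \gamma(b_1) \cdots \gamma(b_n) \; H_{g,n+e}(\bb, 0, \ldots, 0).
\]
\end{prop}

\begin{proof}
We may assume $\sum b_i$ is even. Since $\nu_{g,n+e}(\bb,0,\ldots,0) = \nu - e$, lemma \ref{lem:forget} shows that the statement for $e$ implies the statement for $e+1$. It remains to check the least allowed value of $e$.

If $2g-2+n>0$, this is proposition \ref{prop:filling}. Otherwise the right hand side involves $H_{0,3} = 1$. On the disc, $\nu = m+1$ and $(m+1) \, m \, C_{0,1}(2m) = \gamma(2m)$. On the annulus, $\nu = \frac{1}{2}(b_1+b_2)$, and a diagram is filling when some arc joins the two boundary components. There are $2\gamma(b_1)\gamma(b_2)/(b_1+b_2)$ such diagrams \cite[sec. 3]{DKM}, as required.
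\end{proof}

\section{Formulae for the quasi-polynomials}
\label{sec:formulae}

\subsection{General curve counts}

\begin{proof}[Proof of theorem \ref{thm:G} and its refinement]
Let $\Gamma$ be admissible. By propositions \ref{prop:decomposition} and \ref{prop:marked}, the number of diagrams with region graph $\Gamma$ is
\begin{equation}
\label{eqn:one_graph}
\frac{1}{|\Aut \Gamma|} \prod_{i \in K(\Gamma)} \binom{2m_i}{m_i} \prod_{v \text{ black}} \int_{\Mbar_{g(v),n(v)}} \Omega_v \prod_{i \in I(v)} \frac{\gamma(b_i)}{1 - \frac{1}{2} b_i \psi_i}.
\end{equation}
This holds even if $b_i = 0$ for some $i \notin K(\Gamma)$, because $\gamma(0)=0$.

For $i \notin K(\Gamma)$, the class $\psi_i$ pulls back under $\iota_\Gamma$ to the corresponding class at a black vertex. Each $[\mathrm{pt}]_v$ integrates to $1$. So by the projection formula, \eqref{eqn:one_graph} is the contribution of $\Gamma$ to the right hand side of \eqref{eqn:G}. Summing over graphs with $t(\Gamma) = t$ gives the formula for $G^t_{g,n}$, and summing over $t$ gives \eqref{eqn:G}.

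Finally, $\gamma(b_i) = 2^{\eps_i} \frac{b_i}{2} \binom{2m_i}{m_i}$, so
\[
P^t_{g,n}(\bb) = 2^\ell \sum_K \int_{\Mbar_{g,n}} \Theta^{K,t}_{g,\eps} \prod_{i \notin K} \frac{\frac{1}{2} b_i}{1 - \frac{1}{2} b_i \psi_i}.
\]
The monomials in the term indexed by $K$ involve exactly the variables $b_i$ with $i \notin K$. This gives the statement about coefficients.
\end{proof}

Equation \eqref{eqn:one_graph} gives more than we stated, since it counts the diagrams with any prescribed region graph.

\subsection{A telescoping sum}

\begin{lem}
\label{lem:telescope}
For any integer $b \geq 0$,
\[
\sum_{\substack{0 < a \leq b \\ a \equiv b \bmod 2}} \binom{b}{\frac{b-a}{2}} \; a \, f_a(u) = \frac{\gamma(b)}{1 - \frac{1}{2} b u}.
\]
\end{lem}

\begin{proof}
Let $\Pi_a = (1 - \frac{1}{2} a u) f_a(u)$, and put
\[
T_a = \frac{b+a}{2} \binom{b}{\frac{b-a}{2}} \Pi_a.
\]
For $0 < a \leq b$ with $a \equiv b$, we have $\frac{b+a+2}{2} \binom{b}{(b-a-2)/2} = \frac{b-a}{2} \binom{b}{(b-a)/2}$. Therefore
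\[
T_a - T_{a+2} = \binom{b}{\frac{b-a}{2}} \Pi_a \left( \frac{b+a}{2} - \frac{b-a}{2} \cdot \frac{1 + \frac{1}{2} a u}{1 - \frac{1}{2} a u} \right)
= \binom{b}{\frac{b-a}{2}} \, a \, f_a(u) \left( 1 - \tfrac{1}{2} b u \right).
\]
Now sum over $a$. We have $T_{b+2} = 0$, while the first term, $T_1$ or $T_2$ according to parity, equals $\gamma(b)$.
\end{proof}

\begin{lem}
\label{lem:f}
On each parity class of integers $b \geq 0$, the coefficient of $u^d$ in $f_b(u)$ is a polynomial in $b^2$ with leading term $b^{2d}/(4^d d!)$.
\end{lem}

\begin{proof}
Write $\log f_b = \sum_{j \geq 1} q_j u^j / j$, and let $\eps \in \{0,1\}$ be the parity of $b$. For even $j$ we have $q_j = (b/2)^j$. For odd $j$,
\[
q_j = \left( \frac{b}{2} \right)^j + 2 \sum_{\substack{0<c<b \\ c \equiv b \bmod 2}} \left( \frac{c}{2} \right)^j
= \frac{B_{j+1}(b/2) + B_{j+1}(-b/2) - 2B_{j+1}(\eps/2)}{j+1}.
\]
Thus $q_1 = (b^2+\eps)/4$, and for $j \geq 2$ each $q_j$ is a polynomial in $b^2$ of degree less than $j$. Exponentiating gives the claim.
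\end{proof}

\subsection{Non-boundary-parallel curve counts}

\begin{proof}[Proof of theorem \ref{thm:N} and its refinement]
The local decomposition of \cite[thm. 1.6 and sec. 9.4]{DKM} gives
\[
G^t_{g,n}(\bb) = \sum_{\substack{0 \leq a_i \leq b_i \\ a_i \equiv b_i \bmod 2}} \prod_{i=1}^n \binom{b_i}{\frac{b_i - a_i}{2}} \prod_{i=1}^n \bar{a}_i \; \widehat{N}^t_{g,n}(\mathbf{a}).
\]
These equations are triangular, so they determine $\widehat{N}^t_{g,n}$. It suffices to check that the claimed integrals satisfy them.

Substitute the integrals, and group the terms by $K = \{i : a_i = 0\}$. Each $i \in K$ contributes $\binom{2m_i}{m_i}$, since $f_0 = 1$. For each $i \notin K$, lemma \ref{lem:telescope} evaluates the sum over $a_i > 0$ as $\gamma(b_i)/(1 - \frac{1}{2} b_i \psi_i)$. We obtain the refined form of \eqref{eqn:G}, which is already proved.
\end{proof}

For positive $b_i$, the count $\widehat{N}^0_{g,n}$ is Norbury's lattice point count \cite{Nor10}, which therefore equals $\int \Omega_{g,\eps} \prod f_{b_i}(\psi_i)$. The compactified lattice point count is a sum over stable graphs of products of Norbury's quasi-polynomials \cite[thm. 3]{DN}. So its intermediate coefficients, whose meaning is asked for in \cite{DN, CDM}, are likewise given by integrals of $\Omega$ over boundary strata.

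\subsection{Small cases}
\label{sec:small}

For $(g,n) = (1,1)$ there are three region graphs: a black vertex of genus one; a black vertex of genus zero joined twice to an annulus; and a white vertex of genus one. Equation \eqref{eqn:low} gives $H_{1,1}(2m) = (m-1)/12$, so
\[
P_{1,1}(2m) = \frac{m(m-1)}{12} + \frac{m}{2} + 1 = \frac{m^2}{12} + \frac{5m}{12} + 1,
\]
in agreement with \cite[thm. 1.1]{DKM}.

For $(g,n) = (0,4)$ and $\ell = 0, 2, 4$, equation \eqref{eqn:low} gives $\int \Omega_{0,\eps} = -1, -1, -2$ respectively. With $K = \emptyset$, there are respectively $3, 1, 3$ further admissible graphs, each contributing $1$. The coefficient of $u$ in $f_{b_i}$ is $(b_i^2 + \eps_i)/4$. So for positive $b_i$, the count $\widehat{N}_{0,4}$ is $\frac{1}{4} \sum b_i^2$ plus $2, \frac{1}{2}, 2$ respectively, in agreement with \cite[thm. 1.4]{DKM}.

Now take $(g,n) = (0,5)$. We evaluate at $(2,0,0,0,0)$ the polynomial $\int \Theta^\emptyset_{0,\mathbf{0}} \prod f_{b_i}(\psi_i)$, which gives $\widehat{N}_{0,5}$ at positive even arguments. Every white vertex is an annulus, so the region graphs correspond to the $26$ stable graphs. Here $f_2 = 1/(1-u)$, and lemma \ref{lem:forget} gives
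\[
H_{0,4}(0,0,0,0) = -1, \qquad H_{0,4}(2,0,0,0) = H_{0,5}(2,0,0,0,0) = 0.
\]
The $15$ graphs with two edges each contribute $1$. The $4$ graphs with one edge and leg $1$ at the trivalent vertex each contribute $-1$. The rest contribute zero, so the value is $11$.

However, a diagram counted by $N_{0,5}(2,0,0,0,0)$ is a single arc, which divides the four unmarked boundary components into an ordered pair of nonempty sets. So $\widehat{N}_{0,5}(2,0,0,0,0) = 14/2 = 7$, and zero must indeed be treated separately from the positive even integers.

\section{Degrees and leading terms}
\label{sec:degrees}

\subsection{Inequalities on region graphs}

For a region graph $\Gamma$, define its \emph{dimension} and \emph{excess} by
\[
D(\Gamma) = \sum_{v \text{ black}} \big( 3g(v)-3+n(v) \big), \qquad
\ex(\Gamma) = \sum_{v \text{ white}} \big( g(v)+n(v)-2 \big).
\]
Every summand of the excess is non-negative, and vanishes only for an annulus or a handle.

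\begin{lem}
\label{lem:identities}
Suppose $\Gamma$ has $V$ black vertices, its white vertices have total genus $g^\circ$, and $|K(\Gamma)| = k$. Then
\[
t(\Gamma) = k + 2g^\circ + h^1(\Gamma) + V - 1,
\qquad
D(\Gamma) = 3g-3+n-t(\Gamma)+k-\ex(\Gamma).
\]
If $\Gamma$ is admissible, then $0 \leq t(\Gamma) \leq 2g+n-1-\frac{\ell}{2}$. If also $k \leq n-1$, then $t(\Gamma)$ satisfies \eqref{eqn:range}.
\end{lem}

\begin{proof}
Let $\Gamma$ have $E$ edges and $W$ white vertices. The white valences sum to $E+k$, and the black valences to $E+n-k$. So $t = 2g^\circ + E + k - W$, and the first identity follows from $h^1 = E-V-W+1$.

We also have $\sum_{v \text{ black}} (g(v)-1) = g-1-E-g^\circ+W$. Hence
\[
D = 3g-3+n-k-2E-3g^\circ+3W, \qquad t + \ex = 3g^\circ + 2E + 2k - 3W,
\]
and adding these gives the second identity.

In an admissible graph, each black vertex carries an even leg or at least two odd legs, so $V \leq n-k-\ell/2$. Together with $g^\circ + h^1 \leq g$, this gives $t \leq 2g+n-1-\ell/2$. If $k \leq n-1$, then $V \geq 1$, so $t \geq k$. Finally, $D \geq 0$ gives $t \leq 3g-3+n+k$.
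\end{proof}

\subsection{Graphs without excess}

The inequalities \eqref{eqn:range} are also sufficient, even if we allow only annuli and handles.

\begin{lem}
\label{lem:existence}
Let $K$ be a set of $k \leq n-1$ indices with $\eps_i = 0$, and let $t$ satisfy \eqref{eqn:range}. Then there is an admissible region graph with $K(\Gamma) = K$, $t(\Gamma) = t$ and $\ex(\Gamma) = 0$.
\end{lem}

\begin{proof}
Put $s = t-k$, and place each leg of $K$ on its own annulus.

First suppose $s \leq 2g$. Take one black vertex $v$ of genus $g - \lceil s/2 \rceil$. Attach to it the other $n-k$ legs, the $k$ annuli, and $\lfloor s/2 \rfloor$ handles. If $s$ is odd, join a further annulus to $v$ by two edges. This graph has genus $g$ and the required value of $t$. Moreover $3g(v)-3+n(v) = 3g-3+n-s \geq 0$ and $n(v) \geq 1$, so $v$ is stable.

Now suppose $s > 2g$. Take $V = s-2g+1 \geq 2$ black vertices of genus zero, joined in a chain by annuli. We must distribute $n+g$ \emph{items} among them: the $n-k$ legs outside $K$, the $k$ annuli carrying legs, and $g$ handles. However this is done, the genus is $g$ and the value of $t$ is $k+2g+V-1 = k+s$. The graph is an admissible region graph provided that each black vertex receives at least one leg and an even number of odd legs, and each end of the chain receives at least two items.

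Group the legs outside $K$ into $n-k-\ell/2$ blocks, each a single even leg or a pair of odd legs. The upper bounds in \eqref{eqn:range} say precisely that
\[
V \leq n-k-\ell/2 \qquad \text{and} \qquad V+2 \leq n+g.
\]
By the first, we can give one block to each black vertex. In doing so, give pairs to $j = \min(2, \ell/2)$ of the two ends. If $j<2$, then every pair has been placed and exactly $V+j$ items have been used. By the second inequality at least $2-j$ items remain, none of them an odd leg, and we give one to each end that still needs it. Attach any remaining blocks and items anywhere.
\end{proof}

\subsection{The refined polynomials}

\begin{prop}
\label{prop:leading}
Let $K$ be the set of $i$ with $b_i=0$, and suppose $k = |K| \leq n-1$. Then $\widehat{N}^t_{g,n}$ has degree at most $3g-3+n-t+k$ in the remaining $b_i^2$. Its part of this degree is
\[
\sum_\Gamma \frac{1}{|\Aut \Gamma|} \prod_{v \text{ \rm black}} 2^{g(v)} \int_{\Mbar_{g(v),n(v)}} \exp \Bigg( \frac{1}{4} \sum_{i \in I(v)} b_i^2 \psi_i \Bigg),
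\]
summed over admissible graphs with $K(\Gamma) = K$ and $t(\Gamma) = t$ whose white vertices are all annuli or handles.
\end{prop}

\begin{proof}
By the refined form of theorem \ref{thm:N}, an admissible graph $\Gamma$ contributes
\[
\frac{1}{|\Aut \Gamma|} \prod_{v \text{ black}} \int_{\Mbar_{g(v),n(v)}} \Omega_v \prod_{i \in I(v)} f_{b_i}(\psi_i).
\]
By lemma \ref{lem:f} and equation \eqref{eqn:low}, this has degree at most $D(\Gamma)$, and its part of degree $D(\Gamma)$ is the summand in the statement. Now apply lemma \ref{lem:identities}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:refined}]
The refined formulae were proved in section \ref{sec:formulae}, and the vanishing statements in (i) and (ii) follow from lemma \ref{lem:identities}.

Intersection numbers of $\psi$-classes are non-negative, and $\int_{\Mbar_{h,q}} \psi_1^{3h-3+q} = 1/(24^h h!)$ is positive. Since every black vertex carries a leg, each summand in proposition \ref{prop:leading} is a nonzero polynomial with non-negative coefficients. By lemma \ref{lem:existence}, there is at least one summand whenever \eqref{eqn:range} holds. This proves (ii).

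In the same way, \eqref{eqn:one_graph} shows that an admissible graph with $|K(\Gamma)| = k$ contributes to $P^t_{g,n}$ a polynomial of degree exactly
\[
D(\Gamma) + n - k = 3g-3+2n-t-\ex(\Gamma),
\]
with non-negative coefficients in top degree. So for (i) we need an admissible graph without excess for each $t$ with $0 \leq t \leq 2g+n-1-\ell/2$.

Take $k = \max(0, \, t-(3g-3+n))$, so that \eqref{eqn:range} holds. Lemma \ref{lem:existence} applies provided $k \leq \min(n-1, n-\ell)$. This is clear if $k=0$. Otherwise $1 \leq k \leq 2-g-\ell/2$, so $(g,\ell)$ is $(0,0)$, $(0,2)$ or $(1,0)$. As $n \geq 3$ in genus zero, the condition fails only when $(g,n) = (1,1)$ and $t=2$. In that case, take the graph consisting of one handle carrying the leg.
\end{proof}

\section{One boundary component}
\label{sec:one}

The Harer--Zagier formula \cite{HZ} states that
\begin{equation}
\label{eqn:HZ}
1 + 2 \sum_{h,m \geq 0} \frac{C_{h,1}(2m)}{(2m-1)!!} \; N^{m+1-2h} s^{m+1} = \left( \frac{1+s}{1-s} \right)^N.
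\end{equation}

\begin{proof}[Proof of theorem \ref{thm:HZ}]
When $n=1$, the neighbourhood $U$ is connected. By lemma \ref{lem:data}, a diagram with $m$ arcs and $r$ regions consists of a filling diagram of some genus $h$, a partition of its $\nu = m+1-2h$ circuits into $r$ blocks, and genera $g_1, \ldots, g_r$ for the blocks. The resulting surface has genus $g = h + \nu - r + \sum g_j$.

Put $\mu = \alpha/(\hbar^2(1-\hbar^2))$, and let $S(\nu,r)$ denote the Stirling numbers of the second kind. Summing $\hbar^{2g} \alpha^r$ over all diagrams with a given filling diagram, we obtain
\[
\hbar^{2h+2\nu} \sum_r S(\nu,r) \, \mu^r = \hbar^{m+1} \cdot \hbar^\nu \sum_r S(\nu,r) \, \mu^r.
\]
So the series we want is obtained from \eqref{eqn:HZ} by replacing $s$ with $\hbar s$, and then applying the linear map $N^\nu \mapsto \hbar^\nu \sum_r S(\nu,r) \mu^r$ to each coefficient of $s$. By the exponential generating function for Stirling numbers, this map sends $e^{Ny}$ to $\exp(\mu(e^{\hbar y}-1))$. Taking $y = \log \frac{1+\hbar s}{1-\hbar s}$ gives the result.
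\end{proof}

For example, setting $\alpha=1$ and extracting the coefficient of $\hbar^4$ gives
\[
G_{2,1}(2m) = \binom{2m}{m} \frac{5m^5 + 28m^4 + 127m^3 + 428m^2 + 852m + 1440}{1440}.
\]
This provides an independent check of theorem \ref{thm:G} below the top degree. Two graphs contribute to the coefficient of $m^4$: a black vertex of genus two, and a black vertex of genus one joined twice to an annulus. Using \eqref{eqn:low}, together with
\[
\int_{\Mbar_{2,1}} \kappa_1 \psi_1^3 = \frac{29}{5760}, \qquad \int_{\Mbar_{2,1}} \psi_1^4 = \frac{1}{1152}, \qquad \int_{\Mbar_{1,3}} \psi_1^3 = \frac{1}{24},
\]
their total is
\[
4 \left( -\frac{9}{8} \cdot \frac{29}{5760} + \frac{1}{8} \cdot \frac{1}{1152} \right) + \frac{1}{2} \cdot 2 \cdot \frac{1}{24} = \frac{28}{1440}.
\]

\addcontentsline{toc}{section}{References}
\small

\begin{thebibliography}{99}

\bibitem{ACNP} J. E. Andersen, L. O. Chekhov, P. Norbury and R. C. Penner, \emph{Models of discretized moduli spaces, cohomological field theories, and Gaussian means}, J. Geom. Phys. \textbf{98} (2015), 312--339.

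\bibitem{Bor} G. Borot, \emph{Formal multidimensional integrals, stuffed maps, and topological recursion}, Ann. Inst. Henri Poincar\'e D \textbf{1} (2014), 225--264.

\bibitem{BGF} G. Borot and E. Garcia-Failde, \emph{Simple maps, Hurwitz numbers, and topological recursion}, Comm. Math. Phys. \textbf{380} (2020), 581--654.

\bibitem{CDM} A. Chaudhuri, N. Do and E. Moskovsky, \emph{Local topological recursion governs the enumeration of lattice points in $\overline{\mathcal{M}}_{g,n}$}, arXiv:1906.06964.

\bibitem{Chi} A. Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. \textbf{144} (2008), 1461--1496.

\bibitem{DHM} N. Do, J. He and D. V. Mathews, \emph{Counting non-crossing permutations on surfaces of any genus}, Electron. J. Combin. \textbf{28} (2021), no. 4, P4.9.

\bibitem{DKM} N. Do, M. A. Koyama and D. V. Mathews, \emph{Counting curves on surfaces}, Internat. J. Math. \textbf{28} (2017), 1750012; arXiv:1512.08853.

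\bibitem{DN} N. Do and P. Norbury, \emph{Counting lattice points in compactified moduli spaces of curves}, Geom. Topol. \textbf{15} (2011), 2321--2350; arXiv:1012.5923.

\bibitem{DLYZ} B. Dubrovin, S.-Q. Liu, D. Yang and Y. Zhang, \emph{Hodge--GUE correspondence and the discrete KdV equation}, Comm. Math. Phys. \textbf{379} (2020), 461--490.

\bibitem{DMSS} O. Dumitrescu, M. Mulase, B. Safnuk and A. Sorkin, \emph{The spectral curve of the Eynard--Orantin recursion via the Laplace transform}, Contemp. Math. \textbf{593} (2013), 263--315.

\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin and L. Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. \textbf{328} (2014), 669--700.

\bibitem{ELSV} T. Ekedahl, S. Lando, M. Shapiro and A. Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. \textbf{146} (2001), 297--327.

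\bibitem{Eyn} B. Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. \textbf{8} (2014), 541--588.

\bibitem{GKL} A. Giacchetto, R. Kramer and D. Lewa\'nski, \emph{A new spin on Hurwitz theory and ELSV via theta characteristics}, arXiv:2104.05697.

\bibitem{HZ} J. Harer and D. Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. \textbf{85} (1986), 457--485.

\bibitem{JPPZ} F. Janda, R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{125} (2017), 221--266.

\bibitem{Kon} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\bibitem{LPSZ} D. Lewa\'nski, A. Popolitov, S. Shadrin and D. Zvonkine, \emph{Chiodo formulas for the $r$-th roots and topological recursion}, Lett. Math. Phys. \textbf{107} (2017), 901--919.

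\bibitem{Mum} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and Geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 271--328.

\bibitem{Nor10} P. Norbury, \emph{Counting lattice points in the moduli space of curves}, Math. Res. Lett. \textbf{17} (2010), 467--481.

\bibitem{Nor13} P. Norbury, \emph{String and dilaton equations for counting lattice points in the moduli space of curves}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1687--1709.

\end{thebibliography}

\end{document}
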